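\documentclass[a4paper,12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\alg}[1]{\mbox{\normalfont\texttt{#1}}}
\newcommand{\A}{\alg{A}}
\newcommand{\OPT}{\alg{OPT}}
\newcommand{\MTF}{\alg{MTF}}
\newcommand{\COUNTER}{\alg{COUNTER}}
\newcommand{\TIMESTAMP}{\alg{TIMESTAMP}}
\newcommand{\DELAY}{\alg{DELAY}}

\title{A 4-Competitive Deterministic Algorithm\\
for List Update with Paid Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the paid exchange model of the list update problem, each exchange
of two adjacent items costs $d$. Since the 1990s, the best
deterministic competitive ratio for large $d$ has been known to lie
between $3$ and $(5+\sqrt{17})/2\approx4.56$. We give a deterministic
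algorithm that is strictly $4$-competitive for every $d$. It sorts
the list by \emph{critical requests}, a notion that Amb\"uhl,
G\"artner and von Stengel introduced to characterize the projective
algorithms. Their characterization also lets us show that the new
algorithm is best possible, or nearly so, in that class. In the
partial cost model, the optimal ratio of deterministic projective
algorithms is exactly $4$ for $d=1$, and lies between $3.92$ and $4$
for all $d\ge250$.

\medskip\noindent
\textbf{Keywords:} list update, paid exchanges, online algorithms,
competitive analysis.

\medskip\noindent
\textbf{AMS subject classifications:} 68W27, 68W40, 68P05.
\end{abstract}

\section{Introduction}

In the \emph{list update problem} \cite{ST85}, a set of items is kept
in a linear list, and requests to the items arrive one by one. A
request to the item in place $i$ costs $i$ in the \emph{full cost
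model} and $i-1$ in the \emph{partial cost model}. After each request
the list may be rearranged by exchanging adjacent items. In the
original problem, the requested item may move forward for free. We
study the \emph{paid exchange model} $P^d$ \cite{MMS88,RWS94}, in
which every exchange costs $d$, for a positive integer $d$. Large
values of $d$ express that moving data is more expensive than
reading it.

Let $\A(\sigma)$ be the cost of an online algorithm $\A$ on the
request sequence $\sigma$, and $\OPT(\sigma)$ the least cost of
serving $\sigma$ offline. The algorithm is \emph{$R$-competitive} if
\[
\A(\sigma)\le R\cdot\OPT(\sigma)+b
\]
for all $\sigma$, where $b$ may depend on $d$ and on the list but not
on $\sigma$. It is \emph{strictly} $R$-competitive if this holds with
$b=0$. We use partial costs throughout. Upper bounds carry over to
full costs, because these add the same amount to both algorithms.

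Reingold, Westbrook and Sleator \cite{RWS94} proved that no
deterministic algorithm for $P^d$ is better than $3$-competitive.
They also introduced the \COUNTER\ algorithms, which move an item to
the front on every $L$th request to it. For the best choice of $L$,
the known bound for deterministic \COUNTER\ decreases with $d$ to the
limit $(5+\sqrt{17})/2\approx4.56$; see \cite{AW98,BBB25}. To our
knowledge, this has remained the best deterministic bound for
large~$d$.

There has been progress on two neighbouring questions. Albers and
Janke \cite{AJ20} combined counters with the \TIMESTAMP\ algorithm of
Albers \cite{A98} and obtained a \emph{randomized} algorithm whose
ratio tends to $2.2442$ as $d$ grows. For $d=1$, the move-to-front
rule \MTF\ is $4$-competitive, and Basiak et al.\ \cite{BBB25}
lowered this to $3.3904$ with an algorithm that maintains work
functions for all pairs of items. They point out that the bound for
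\MTF\ has no evident extension to $d>1$. They also ask whether any
simple algorithm has a ratio below $4$ when $d=1$.

The simple algorithms \MTF, \COUNTER\ and \TIMESTAMP\ are
\emph{projective}: the order in which they keep two items is not
influenced by requests to other items. Amb\"uhl, G\"artner and von
Stengel \cite{AGS13} determined the structure of all projective
algorithms, and deduced that none has a randomized ratio below $1.6$
in the model with free exchanges and partial costs. Their key idea is
that a projective algorithm can do little else than select one past
request for each item and sort the items by these requests. This idea
does not depend on the costs. We use it in $P^d$, both to find an
algorithm and to bound what its class can achieve.

\paragraph{Our results.}
We first recall the central definition of \cite{AGS13}.

\begin{definition}[\textbf{Critical request algorithm}]\label{d-crit}
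Such an algorithm is given by functions $F_x$, one for each item $x$,
with $0\le F_x(i)\le i$. When $x$ has been requested $i$ times, the
$F_x(i)$th of these requests is \emph{critical}, and its time is the
\emph{key} of $x$. If $F_x(i)=0$, then $x$ has a fictitious key that
precedes all requests; these keys represent the initial order. The
list is kept sorted by keys, with the latest key in front.

We call the algorithm \emph{prompt} if each $F_x$ changes its value
infinitely often, and $F_x(i')>i$ whenever two consecutive changes
occur at $i<i'$.
\end{definition}

For example, \MTF\ has $F_x(i)=i$, and \COUNTER\ has
$F_x(i)=L\lfloor i/L\rfloor$. The weakness of \COUNTER\ is that a
single request can take an item to the front if its counter is about
to expire. Our algorithm \DELAY\ avoids this by taking the key from
$d$ requests earlier:
\begin{equation}\label{e-delay}
F_x(i)=\max\{L\lfloor i/L\rfloor-d,\;0\},
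\qquad L=\lceil 3d/2\rceil .
\end{equation}
All three algorithms are prompt. As an illustration, let $d=2$, so
that $L=3$, and let the initial list be $[xyz]$ with $x$ in front.
After the requests $zyyy$, the first request to $y$ is critical and
the list is $[yxz]$. Two more requests to $z$ make the first request
to $z$ critical. It is older than the key of $y$, so $z$ passes only
$x$, and the list becomes $[yzx]$.

Counters and moves to the place of an earlier request are known
ingredients \cite{RWS94,A98,AJ20,BBB25}. In \cite{AJ20}, an item looks
back by whole counter periods. The point of (\ref{e-delay}) is to look
back by two thirds of a period.

\begin{theorem}\label{t-upper}
For every $d\ge1$, algorithm \DELAY\ is strictly $4$-competitive in
$P^d$.
\end{theorem}

Thus the guarantee of \MTF\ for $d=1$ can be attained for every
exchange cost. The algorithm moves only the requested item, and stores
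one counter and two time stamps per item.

\begin{theorem}\label{t-lower}
Let $\A$ be a deterministic projective algorithm for $P^d$ that is
$R$-competitive in the partial cost model on lists of every length.
\begin{itemize}
\item[(a)] If $d=1$, then $R\ge4$.
\item[(b)] If $d\ge250$, then $R>3.92$.
\item[(c)] If $d>8$ and $\A$ is a prompt critical request algorithm,
then $R\ge4-8/d$.
\end{itemize}
\end{theorem}

Part (a) answers the question of \cite{BBB25} in the negative for all
projective algorithms. By (c), our analysis of \DELAY\ is
asymptotically tight, and \DELAY\ is asymptotically optimal among
prompt algorithms. By (b), no projective algorithm improves on it by
more than two percent for large~$d$. We do not determine the optimal
ratio of arbitrary deterministic algorithms for large $d$; it now lies
between $3$ and~$4$.

Section~\ref{s-proj} treats projective algorithms and their
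characterization. Section~\ref{s-upper} proves Theorem~\ref{t-upper}.
In Section~\ref{s-windows} we derive local restrictions on the
critical requests of a competitive algorithm, and in
Section~\ref{s-lower} we combine them to prove Theorem~\ref{t-lower}.

\section{Projective Algorithms}\label{s-proj}

The cost of any algorithm, online or offline, can be distributed over
the pairs of items. The pair $\{x,y\}$ is charged $1$ for each request
to whichever of $x,y$ is currently behind the other, and $d$ for each
exchange of $x$ and $y$. These charges add up to the total cost. This
is the list factoring technique, which goes back to \cite{BM85}.

Fix the initial list. For a deterministic algorithm, let
$S_{xy}(\sigma)$ be the order of $x$ and $y$ after $\sigma$ has been
served and the list has been rearranged. Let $\sigma_{xy}$ be the
subsequence of requests to $x$ and $y$. The algorithm is
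\emph{projective} if $S_{xy}(\sigma)=S_{xy}(\sigma_{xy})$ for all
$x,y,\sigma$. We write $x^i$ for $i$ consecutive requests to $x$.

The following theorem is the only result from the literature that our
proofs use. It is a statement about the orders $S_{xy}(\sigma)$ alone,
and therefore applies in $P^d$.

\begin{theorem}[{\cite[Section 5]{AGS13}}]\label{t-char}
For every deterministic projective algorithm there are a totally
ordered set of \emph{containers}, and a container $C(x^i)$ for each
item $x$ and each $i\ge0$, with the following properties. Here
$x\ne y$, and $\sigma$ is any sequence with $i$ requests to $x$ and
$j$ requests to~$y$.
\begin{itemize}
\item[(I)] If $C(x^i)<C(y^j)$, then $x$ is in front of $y$ after
$\sigma$.
\item[(II)] Suppose a container is used by at least three different
items. Then there are numbers $F_x(i)\in\{1,\dots,i\}$, for all $x^i$
in this container, such that one of two rules holds for all $x^i,y^j$
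in it. Under the first rule, $x$ is in front of $y$ after $\sigma$ if
and only if the $F_x(i)$th request to $x$ is later than the $F_y(j)$th
request to $y$. The second rule has ``earlier'' in place of ``later''.
\end{itemize}
\end{theorem}

For a competitive deterministic algorithm, only one container matters
in the long run.

\begin{lemma}\label{l-eventual}
Let $\A$ be deterministic, projective and $R$-competitive on a list of
$n\ge3$ items. Then there are a number $i_0$ and functions $F_x$ with
$1\le F_x(i)\le i$ for $i\ge i_0$ and $F_x(i)\to\infty$, such that any
two items with at least $i_0$ requests each are ordered by their keys
as in Definition~\ref{d-crit}.
\end{lemma}

\begin{proof}
Every sequence of the form $x^iy^jx^m$ has offline cost at most $3nd$.
Hence there is a common bound $B$ on the cost of $\A$ for all these
sequences.

Fix $x\ne y$ and let $I_j=\{i\mid C(y^j)<C(x^i)\}$. By (I), each
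$i\in I_j$ makes $\A$ pay for the $(i+1)$st request to $x$ in
$y^jx^m$, if $m>i$. So $|I_j|\le B$. The sets $I_j$ are nested,
because the containers are totally ordered, and thus their union is
finite. Choose $i_0\ge1$ beyond this union for all ordered pairs of
items. Then $C(x^i)\le C(y^j)\le C(x^i)$ whenever $i,j\ge i_0$. So one
container holds all $x^i$ with $i\ge i_0$, for all items $x$, and (II)
applies to it.

Under the second rule, $x$ would be behind $y$ after $y^{i_0}x^m$ for
all $m\ge i_0$, which contradicts the bound $B$. So the first rule
holds. Finally, let $i\ge i_0$. After $x^iy^{i_0}x^m$, item $x$ is
behind $y$ whenever $F_x(i+m)\le i$. This can happen for at most $B$
values of $m$, which shows that $F_x$ tends to infinity.
\end{proof}

A prompt critical request algorithm satisfies the conclusion of
Lemma~\ref{l-eventual} with its own functions $F_x$, by definition.

\section{The Upper Bound}\label{s-upper}

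In this section we prove Theorem~\ref{t-upper}. Let
$h=L-d=\lceil d/2\rceil$, so that
\begin{equation}\label{e-h}
d\le2h\le d+1,\qquad 1\le h\le d .
\end{equation}
Algorithm \DELAY\ can be described as follows. Each item $x$ has a
counter $v_x$, the number of its requests modulo $L$. When $v_x$
reaches $h$, the current time is stored as the \emph{mark} of $x$.
When $v_x$ returns to $0$, the mark is removed and becomes the key of
$x$, and $x$ moves forward past all items with an older key. So $x$
has a mark exactly when $v_x\ge h$, and its mark is newer than its
key.

We compare \DELAY\ with an offline algorithm on one pair of items at a
time. Call the two items $x$ and $y$, where $x$ is the one that
\DELAY\ currently keeps in front. The pair is in one of the five
states of Table~\ref{tab-pot}. Its potential is $\Phi^+$ if the
offline algorithm also has $x$ in front, and $\Phi^-$ otherwise. The
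table uses
\[
\psi(v)=\begin{cases}3v&\text{if }v<h,\\ d&\text{if }v\ge h.\end{cases}
\]

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|l|c|l}
state & mark of $y$ & $\Phi^+$ & $\Phi^-$\\
\hline
1 & none & $3v_y$ & $d+L-v_y+\psi(v_x)$\\
2 & older than the key of $x$ & $d$ & $d+2L-v_y+\psi(v_x)$\\
3 & newer than the key of $x$; $x$ has no mark & $h+2v_y$
  & $d+L-v_y+\psi(v_x)$\\
4 & between the key and the mark of $x$ & $h+2v_y$
  & $d+L-v_y+h+2v_x$\\
5 & newer than the mark of $x$ & $3v_y$ & $d+L-v_y+\psi(v_x)$
\end{tabular}
\caption{States and potentials of a pair with $x$ in front of $y$.}
\label{tab-pot}
\end{table}

\begin{lemma}\label{l-switch}
In every state, $|\Phi^+-\Phi^-|\le4d$.
\end{lemma}

\begin{proof}
We always have $\Phi^+\le3(L-1)$ and $\Phi^-\ge d+1$. So
$\Phi^+-\Phi^-\le2d+3h-4\le4d$.

For the other direction, (\ref{e-h}) gives $L+d\le3d$ and
$L+3(h-1)=d+4h-3\le3d$. Hence $L+\psi(v)\le3d$ for all $v$. In states
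1, 3 and 5 this shows $\Phi^-\le4d$. In states 2 and 4 we have
$v_y\ge h$. In state 2, therefore,
\[
\Phi^--\Phi^+\le2L-h+\psi(v_x)=d+L+\psi(v_x)\le4d,
\]
and in state 4,
\[
\Phi^--\Phi^+=d+L+2v_x-3v_y\le d+3L-2-3h=4d-2.\qedhere
\]
\end{proof}

\begin{lemma}\label{l-request}
For each request, the charge of \DELAY\ to the pair plus the increase
of the potential is at most four times the offline access charge to
the pair.
\end{lemma}

\begin{proof}
Requests to other items do not affect the pair.

\emph{A request to $x$.} \DELAY\ pays nothing and $x$ stays in front.
We show that $\Phi^+$ does not increase, and that $\Phi^-$ increases
by at most $3$. This suffices, because in the second case the offline
algorithm pays $1$.

If $x$ neither receives nor loses a mark, the state is unchanged and
the claim is immediate. If $x$ receives a mark, states 1 and 2 persist
and state 3 becomes state 4. Then $\Phi^+$ is unchanged, and the term
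$3(h-1)$ in $\Phi^-$ is replaced by $d\le3h$ or by $3h$. If the mark of
$x$ becomes its key, states 1 and 2 persist, state 4 becomes state 2,
and state 5 becomes state 3. Then $\Phi^+$ does not increase, because
$d\le h+2v_y\le3v_y$ for $v_y\ge h$. The value of $\Phi^-$ changes by
$2-L-h\le0$ if the old state is 4, and by $-d$ otherwise.

\emph{A request to $y$ that does not change the order.} \DELAY\ pays
$1$. We show that $\Phi^+$ increases by at most $3$, and that $\Phi^-$
decreases by $1$. This is immediate if the state is unchanged. If $y$
receives a mark, state 1 becomes state 3 or 5. Then $\Phi^+$ rises
from $3(h-1)$ to $3h$, and the formula for $\Phi^-$ stays the same. If
the mark of $y$ becomes its key in state 2, the new state is 1. Then
$\Phi^+$ drops to $0$, and $\Phi^-$ drops from $d+L+1+\psi(v_x)$ to
$d+L+\psi(v_x)$.

\emph{A request to $y$ that changes the order.} This happens when
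$v_y=L-1$ in state 3, 4 or 5, and \DELAY\ pays $1+d$. Afterwards $y$ is
in front with counter $0$, and the roles of $\Phi^+$ and $\Phi^-$ are
interchanged:
\[
\begin{array}{c|cc|cc}
\text{states}&\text{old }\Phi^+&\text{new }\Phi^-
             &\text{old }\Phi^-&\text{new }\Phi^+\\
\hline
3\to1& h+2L-2& d+L-v_x & d+1+3v_x   & 3v_x\\
4\to3& h+2L-2& d+L-v_x & d+1+h+2v_x & h+2v_x\\
5\to2& 3L-3  & d+2L-v_x& 2d+1       & d
\end{array}
\]
If the offline algorithm has $y$ in front, the potential drops by
exactly $1+d$. Otherwise the offline algorithm pays $1$. In the first
two rows, cost plus increase of potential is then at most
$3+d-2h\le3$. In the last row we have $v_x\ge h$, and the bound is
$4+d-2h\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-upper}]
Initially every pair is in state 1 with potential $\Phi^+=0$, and
potentials are never negative. An offline exchange costs $d$. It
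affects only the exchanged pair, whose potential grows by at most $4d$
by Lemma~\ref{l-switch}. Together with Lemma~\ref{l-request}, summing
over time and over all pairs gives $\DELAY(\sigma)\le4\,\OPT(\sigma)$.
\end{proof}

\section{Critical Requests in Recurring Windows}\label{s-windows}

For this section and the next, let $3\le R<4$, and let $K\ge6d$ be an
integer that will be chosen large in terms of $d$ and $R$. Let $\A$ be
deterministic, projective and $R$-competitive on a list of more than
$(K+1)^{K+1}$ items. Take $i_0$ and the functions $F_x$ from
Lemma~\ref{l-eventual}. They may differ between items and need not be
periodic or monotone. We first find two items that behave alike.

The \emph{pattern} of $x$ at offset $o\ge i_0$ is the map
\[
i\mapsto\max\{F_x(o+i)-o,\,0\},\qquad 0\le i\le K.
\]
There are at most $(K+1)^{K+1}$ patterns, and each item has one that
occurs at infinitely many offsets. Hence there are two items $x,y$ and
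a pattern $F$ that occurs infinitely often for both. Note that
$F(i)\le i$. From now on only $x$ and $y$ are requested, and all
definitions for $x$ apply equally to $y$.

\begin{definition}\label{d-jump}
A \emph{jump of $x$ to position $i$} is a run of more than $K$
requests to $x$ that brings their total number to $o+i$. Here $o$ is
an offset where $x$ has pattern $F$. It is chosen so large that, for
all $j\ge o$, the $F_x(j)$th request to $x$ does not precede the run.
Until its next jump, $x$ is \emph{at position $j$} when it has had
$o+j$ requests, and \emph{its request $j$} means the one numbered
$o+j$. To \emph{advance} $x$ to position $j\le K$ is to request it
until it is at that position.
\end{definition}

At position $j$, the key of $x$ is its request $F(j)$ if $F(j)\ge1$.
If $F(j)=0$, the key is a request of the last jump, no later than its
request $0$. In particular, right after a jump the key of $x$ is newer
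than all requests to $y$.

We count only the charge of $\A$ to the pair $\{x,y\}$. The offline
algorithm first brings $x$ and $y$ to the front, at constant cost, and
afterwards pays only for this pair. We use the following principle
throughout. Suppose a piece of the request sequence can be repeated
indefinitely, possibly with the roles of $x$ and $y$ interchanged. If
each repetition costs at least $c$ for $\A$ and at most $c'$ offline,
then $c\le Rc'$.

For a position $i$, define
\[
\varphi(i)=\min\{j\le K\mid F(j)>i\},\qquad w(i)=\varphi(i)-i,
\]
provided that such a $j$ exists. The function $\varphi$ is
nondecreasing, and $\varphi(i)>i$. The number $w(i)$ is a waiting
time. Suppose $x$ is at position $i$, and the key of $y$ is newer than
all requests made to $x$ so far. Then $x$ stays behind $y$ until it
reaches position $\varphi(i)$, where it passes $y$. So in this
situation
\begin{equation}\label{e-wait}
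\text{advancing $x$ to $\varphi(i)$, or a jump of $x$, costs $\A$ at
least $w(i)+d$.}
\end{equation}

\begin{lemma}\label{l-bounded}
The value $\varphi(i)$ exists for all $i\le K-3d$, and $w(i)<3d$
whenever it exists.
\end{lemma}

\begin{proof}
Let $x$ and $y$ jump alternately to position $i$. Each jump costs $d$
offline, so (\ref{e-wait}) gives $w(i)+d\le Rd<4d$. If $\varphi(i)$
does not exist, each jump costs $\A$ at least $K-i+d$, and so
$K-i<3d$.
\end{proof}

In analogy with \DELAY, we call $t\ge1$ a \emph{mark} with \emph{due
position} $a$ if $a=\varphi(t-1)$ and $F(a)=t$. Whenever
$a=\varphi(i)$, the number $F(a)$ is a mark with due position $a$,
because $F(j)\le i\le F(a)-1$ for all $j<a$.

Let $W$ be the largest waiting time $w(t)$ of a mark. Let $t^*$ be a
mark that attains it, and $a^*$ its due position. Such a mark exists,
because $F(\varphi(0))<3d\le K-3d$. If $i\ge1$ is not a mark and
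$\varphi(i)$ exists, then $F(\varphi(i-1))>i$, so that
$\varphi(i-1)=\varphi(i)$ and $w(i-1)>w(i)$. It follows that
\begin{equation}\label{e-W}
w(i)\le W\quad\text{for all $i$ from the first mark onwards.}
\end{equation}

The next lemma gives the two local restrictions. The first says that
a mark must not fall due too soon. The second limits the waiting
times.

\begin{lemma}\label{l-local}
Let $t$ be a mark with due position $a\le K-3d$, and let $s=a-t$. Then
\begin{align}
w(a)+W&\le(R-1)(s+1)+(R-3)d,\label{e-short}\\
w(a)+W&\le2(R-2)d+6.\label{e-long}
\end{align}
\end{lemma}

\begin{proof}
For (\ref{e-short}), suppose that $x$ is at position $a$, that $y$ has
just jumped to $t-1$, and that the offline algorithm has $y$ in front.
The offline algorithm exchanges the items. Then $x$ jumps to $t^*$,
next $y$ advances to $a$, and finally $x$ jumps to $t-1$. Each of the
three runs is covered by (\ref{e-wait}). For the last one, note that
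the key of $y$ is its request $t$, which was made after the first jump
of $x$. The runs cost $\A$ at least $w(a)+d$, $s+1+d$ and $W+d$. The
offline cost is $d+s+1$. We are back in the initial situation with $x$
and $y$ interchanged, so
\[
w(a)+W+s+1+3d\le R(d+s+1).
\]

For (\ref{e-long}), suppose that $y$ is at position $a$, that $x$ has
just jumped to $t^*-1$, and that the offline algorithm has $x$ in
front. Proceed as follows.
\begin{enumerate}
\item The offline algorithm exchanges the items, and $y$ jumps to
$t-1$. This costs $\A$ at least $w(a)+d$.
\item Item $x$ is requested once, which costs $1$ for both algorithms.
Then $y$ advances to $a-1$. Since $F(a-1)\le t-1$, its key is a request
of its jump.
\item The offline algorithm exchanges the items again, and $x$
advances to $a^*$. Before position $a^*$, the key of $x$ precedes the
jump of $y$. At $a^*$, it is the request made in step~2. So $\A$ pays
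$a^*-t^*$ for accesses, and since step~1 it has exchanged the items
once more, at cost $d$.
\item Item $y$ is requested once, which costs $1$ for both algorithms.
Its key becomes its request $t$, which is later than request $t^*$ of
$x$. So $\A$ pays another $d$.
\item Item $x$ jumps to $t^*-1$. It stays behind $y$ at least until
position $\varphi(t^*)>a^*$, and is in front at the end. This costs
$\A$ at least $\varphi(t^*)-a^*+d$.
\end{enumerate}
The initial situation is restored, at offline cost $2d+2$. Hence
\[
w(a)+W+4d+2\le R(2d+2),
\]
which implies (\ref{e-long}) because $R<4$.
\end{proof}

\section{The Lower Bound}\label{s-lower}

We begin with an outline of the proof of Theorem~\ref{t-lower}.
Lemma~\ref{l-local} forces the critical requests to be renewed
frequently. We turn this against $\A$ with a sequence in which $y$
advances through the whole pattern while the offline algorithm keeps
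$x$ in front. Requests to $x$ are then free offline. We use them to
make $\A$ exchange the two items twice at each of a selection of
renewals of the key of $y$. The difficulty is that several marks may
be waiting to fall due at once. We therefore cut the pattern into
blocks and bound each block separately.

Let $\alpha_{-1}=0$ and $\alpha_0=\varphi(0)$. As long as
$\alpha_m\le K-3d$, define
\[
\theta_m=F(\alpha_m),\qquad
z_m=\max\{\theta_m,\alpha_{m-1}\},\qquad
\alpha_{m+1}=\varphi(z_m).
\]
Each $\theta_m$ is a mark with due position $\alpha_m$. By induction,
$F(j)\le\alpha_{m-1}$ for all $j<\alpha_m$, and so $F(j)\le z_m$ for
all $j\le\alpha_m$. Hence $\alpha_{m+1}>\alpha_m\ge z_m$. By
Lemma~\ref{l-bounded}, the \emph{gaps}
\[
g_m=\alpha_m-\alpha_{m-1}\le w(\alpha_{m-1})
\]
are less than $3d$. So the last index $M$ with $\alpha_M\le K-3d$
satisfies
\begin{equation}\label{e-M}
M+1\ge\frac K{3d}-2 .
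\end{equation}

Call an index $m\in\{0,\dots,M\}$ \emph{fresh} if
$\theta_m>\alpha_{m-1}$, and \emph{old} otherwise. Index $0$ is fresh.
The definitions give
\begin{align}
\varphi(\alpha_{m-1})&=\alpha_m\ \text{ and }\
\varphi(\theta_m)=\alpha_{m+1}&&\text{if $m$ is fresh,}\label{e-fresh}\\
\varphi(\alpha_{m-1})&=\alpha_{m+1}&&\text{if $m$ is old.}\label{e-old}
\end{align}

\begin{definition}\label{d-block}
A \emph{block} consists of a fresh index $p$ and the maximal run
$p+1,\dots,p+k$ of old indices after it, where $k\ge0$. Its
\emph{length} is
\[
\Lambda=\alpha_{p+k+1}-\alpha_p=g_{p+1}+\dots+g_{p+k+1}.
\]
Its \emph{gain} is $G=2d+W$ if $k=0$, and $G=2(k+1)d+\Lambda$ if
$k\ge1$. Its \emph{surplus} is $G-(R-1)\Lambda$.
\end{definition}

\begin{lemma}\label{l-block}
Let $p,\dots,p+k$ be a block, and let $y$ be at position
$\alpha_{p-1}$. One can advance $y$ to $\alpha_{p+k}$, interleaved with
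requests to $x$, so that $\A$ pays at least
$\alpha_{p+k}-\alpha_{p-1}+G$.
\end{lemma}

\begin{proof}
If $k=0$, let $x$ jump to $t^*$, advance $y$ to
$\alpha_p=\varphi(\alpha_{p-1})$, and advance $x$ to $\varphi(t^*)$.
The claim follows by applying (\ref{e-wait}) twice.

Let $k\ge1$. Put $i_{-2}=\alpha_{p-1}$, $i_{-1}=\theta_p$, and, in this
proof, $i_m=\alpha_{p+m}$ for $0\le m\le k+1$. By (\ref{e-fresh}) and
(\ref{e-old}),
\[
\varphi(i_{m-2})=i_m\quad(0\le m\le k+1),\qquad
i_{m-2}<F(i_m)\le i_{m-1}\quad(0\le m\le k).
\]
Let $X_{-1}$ be a jump of $x$ to $i_{-1}$. For $m\ge0$, let $X_m$ be
the advance of $x$ from $i_{m-1}$ to $i_m$. For $m\ge-1$, let $Y_m$ be
the advance of $y$ from $i_{m-1}$ to $i_m$. We request
\[
X_{-1}\,Y_{-1}\,X_0\,Y_0\,X_1\,Y_1\cdots X_k\,Y_k\,X_{k+1}.
\]
During $Y_{-1}$, the key of $x$ lies in $X_{-1}$ and the key of $y$ is
older, so $y$ is behind $x$. Now let $0\le m\le k$.

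During $Y_m$, the key of $x$ lies in $X_{m-1}$. Until $y$ reaches
$i_m$, its key is no later than its request $i_{m-2}$, and therefore
precedes $X_{m-1}$. At $i_m$, its key lies in $Y_{m-1}$. So all
requests of $Y_m$ find $y$ behind $x$, and then $y$ passes $x$.

During $X_{m+1}$, the key of $y$ lies in $Y_{m-1}$. Until $x$ reaches
$i_{m+1}$, its key lies in $X_{m-1}$ or earlier. At $i_{m+1}$, it lies
in $X_m$ or later. So all requests of $X_{m+1}$ find $x$ behind $y$,
and then $x$ passes $y$.

Altogether $\A$ pays for all $i_k-i_{-2}$ requests to $y$, for
$i_{k+1}-i_0=\Lambda$ requests to $x$, and for $2(k+1)$ exchanges.
\end{proof}

\begin{lemma}\label{l-total}
The surpluses of all blocks add up to at most $17d$.
\end{lemma}

\begin{proof}
Let $y$ jump to position $0$, and apply Lemma~\ref{l-block} to the
blocks in turn. This can be repeated indefinitely. The offline
algorithm has $y$ in front during its jump and $x$ in front otherwise,
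so it pays $\alpha_M+2d$ per repetition. Hence
$\alpha_M+\sum G\le R(\alpha_M+2d)$. Moreover,
$\sum\Lambda=\alpha_{M+1}-\alpha_0>\alpha_M-3d$. With $R<4$ this gives
$\sum G\le(R-1)\sum\Lambda+9d+8d$.
\end{proof}

It remains to bound the surpluses from below. Consider a block with
fresh index $p$, and write $g=g_{p+1}$ and $s=\alpha_p-\theta_p$. By
(\ref{e-fresh}) and the monotonicity of $\varphi$,
\begin{equation}\label{e-sg}
s+g=w(\theta_p)\le W,\qquad g\le w(\alpha_p).
\end{equation}
Substituting this into Lemma~\ref{l-local} for the mark $\theta_p$
gives
\begin{equation}\label{e-g}
g+W\le(R-1)(W-g+1)+(R-3)d,\qquad g+W\le2(R-2)d+6 .
\end{equation}
If $m$ is old, then $m\ge1$, and $\alpha_{m-1}$ is a due position. So
(\ref{e-old}), (\ref{e-W}) and (\ref{e-long}) give
\begin{equation}\label{e-pair}
g_m+g_{m+1}=w(\alpha_{m-1})\le\mu:=\min\{W,\;2(R-2)d+6-W\}.
\end{equation}

\begin{lemma}\label{l-single}
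A block with $k=0$ has surplus at least $(4-R)d/2-4$.
\end{lemma}

\begin{proof}
The surplus is $2d+W-(R-1)g$. If $g<d/2$, it exceeds
$d/2\ge(4-R)d/2$. Otherwise, replace $R$ by $4$ in (\ref{e-g}) to get
$4g\le2W+d+3$ and $g+W\le4d+6$. Two thirds of the first inequality
plus one third of the second yield $3g\le W+2d+4$. So the surplus is
at least $(4-R)g-4\ge(4-R)d/2-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lower}]
Suppose that one of the claims fails. By increasing $R$ if necessary,
we may assume $3\le R<4$ in (a), $R=3.92$ in (b), and $3\le R<4-8/d$
in (c). In each case we find an $\eta>0$, independent of $K$, such
that every block has surplus at least $\eta(k+1)$. The surpluses then
add up to at least $\eta(M+1)$. By (\ref{e-M}), this contradicts
Lemma~\ref{l-total} for large $K$.

(a) Let $d=1$. Then $W\le2$ by Lemma~\ref{l-bounded}. Consider a block
with $k=0$. If $g=2$, then (\ref{e-sg}) gives $s=0$, $W=2$ and
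$w(\alpha_p)\ge2$, and (\ref{e-short}) implies $R\ge4$. So $g=1$, and
the surplus is $2+W-(R-1)\ge4-R$. In a block with $k\ge1$, all $k+1$
gaps equal $1$ by (\ref{e-pair}), and the surplus is $(4-R)(k+1)$.
Take $\eta=4-R$.

(b) Let $R=3.92$ and $d\ge250$. A block with $k=0$ has surplus at
least $6$ by Lemma~\ref{l-single}. A block with $k\ge1$ has surplus
$2(k+1)d-1.92\,\Lambda$. Since $\mu\le1.92\,d+3$, each pair of gaps as
in (\ref{e-pair}) contributes at least
\[
4d-1.92\,\mu\ge0.3\,d-6\ge69 .
\]
If $k$ is odd, $\Lambda$ consists of $(k+1)/2$ such pairs, which start
at $p+1,p+3,\dots,p+k$. The surplus is then at least $69(k+1)/2$.

If $k\ge2$ is even, $\Lambda$ consists of $g$ and of $k/2$ such pairs,
which start at $p+2,p+4,\dots,p+k$. The first inequality in
(\ref{e-g}) gives $3.92\,g\le1.92\,W+0.92\,d+3$. Therefore
\[
g+\mu\le\frac{1.92\,W+0.92\,d+3}{3.92}+\min\{W,\;3.84\,d+6-W\}.
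\]
The right-hand side is largest for $W=1.92\,d+3$, where it is less
than $3.096\,d+6$. So $g$ and the first pair together contribute at
least
\[
6d-1.92\,(3.096\,d+6)=0.05568\,d-11.52>2 .
\]
The surplus is at least $2+69(k-2)/2$. In all cases $\eta=1/2$ will
do.

(c) Use the algorithm's own functions $F_x$. The pattern changes its
value at each $\alpha_m$, because
$F(\alpha_m-1)\le\alpha_{m-1}$ and, more precisely,
$F(\alpha_m-1)\le z_{m-1}<F(\alpha_m)$, where $z_{-1}=0$. As the
algorithm is prompt, $\theta_m>\alpha_{m-1}$ for all $m\ge1$. So all
indices are fresh, and all blocks have $k=0$. By Lemma~\ref{l-single}
we can take $\eta=(4-R)d/2-4$, which is positive.
\end{proof}

\section{Conclusions}

Choosing critical requests with a delay lowers the deterministic
competitive ratio for large exchange costs from $4.56$ to $4$, and
little more can be gained with projective algorithms. We have not
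closed the gap between $3.92$ and $4$ for that class. In our argument,
the only blocks that keep the bound away from $4$ for large $d$ are
those with an even number $k\ge2$ of old indices. They do not occur in
prompt algorithms.

Our lower bounds use partial costs and long lists. We do not know
whether they hold for full costs, where requests to only two items
are not enough.

The main remaining question is the optimal ratio of arbitrary
deterministic algorithms. For $d=1$, Theorem~\ref{t-lower}(a) shows
that the improvement of \cite{BBB25} over \MTF\ could not have been
obtained with a projective algorithm. For large $d$, the same will be
true of any ratio of $3.92$ or less. A natural candidate is a version
of \DELAY\ that uses the work functions of pairs, as in \cite{BBB25},
to choose among several delays.

\end{document}
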